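\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\CA{\mathcal A}
\def\CD{\mathcal D}
\def\CE{\mathcal E}
\def\CK{\mathcal K}
\def\CN{\mathcal N}
\def\tr{\mathrm{tr}}
\def\vt{\mathbin{\overline{\otimes}}}

\begin{document}

\title[The isomorphism problem for GJS algebras]{On the isomorphism problem for Guionnet-Jones-Shlyakhtenko algebras and subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $C^*$-algebra of a weighted graph, when simple, does not depend on the edges of the graph. We classify these algebras, and with them the Guionnet-Jones-Shlyakhtenko $C^*$-algebras of all subfactor planar algebras. We also identify the Guionnet-Jones-Shlyakhtenko subfactor of any subfactor planar algebra as an inclusion, and show that its fundamental group is $\R_+$.
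\end{abstract}

\maketitle

Kodiyalam and Sunder \cite{KdySnd2009} attach a tracial $*$-algebra $Gr(\Gamma)$ to a finite, weighted, bipartite graph $\Gamma$. When $\Gamma$ is connected, has at least two edges and carries its Perron-Frobenius weights, they prove that the von Neumann completion $M(\Gamma)$ is an interpolated free group factor $LF(s)$ in the sense of \cite{Dyk1994,Rdl1994}. They deduce the same for the factors $M_0\subseteq M_1$ that Guionnet, Jones and Shlyakhtenko (GJS) construct in \cite{GnnJnsShl2010} from a subfactor planar algebra $P$ of finite depth. The parameters were computed in \cite{GnnJnsShl2011}, infinite depth was shown to give $LF(\infty)$ in \cite{Hrt2013}, and by OpenAI's theorem \cite{OAI2026} all these factors are isomorphic. This leaves open the identity of two finer objects: the norm completion, and the inclusion $M_0\subseteq M_1$. We determine both, with no restriction on the depth.

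For the graphs just mentioned we show that the norm completion $S(\Gamma)$ of $Gr(\Gamma)$ is the reduced free product $\C^V*C[0,1]$, where $V$ is the weighted vertex set. The theorem of Kodiyalam and Sunder follows on taking weak closures. We go on to classify $S(\Gamma)$ for arbitrary weights, as well as the norm completion $A_0(P)$ of the GJS algebra $Gr_0(P)$. In finite depth, for instance, $A_0(P)\cong A_0(P')$ if and only if the two principal graphs have the same number of vertices and the dimensions of their vertices generate the same additive subgroup of $\R$. As for the inclusion, we show that the whole GJS tower is isomorphic to the amalgamated free product tower, of the kind introduced by Popa \cite{Ppa1995,Ppa2002}, built from any diffuse hyperfinite algebra or free group factor. The tower is isomorphic to each of its compressions, and every inclusion $M_j\subseteq M_k$ in it is isomorphic to the GJS subfactor of its own planar algebra.

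The closest earlier work is that of Shlyakhtenko \cite{Shl2026}. Building on \cite{OAI2026}, he proves that the reduced free product of two tracial $C^*$-algebras containing Haar unitaries absorbs a free semicircular family. We need a version with amalgamation, localised at one central projection of the base. Its proof follows the strategy of those two papers: the cocycle that is small on the generators and prescribed on a long word is from \cite{OAI2026}, and the approximate rotation onto a semicircular element and the limiting argument in norm are as in \cite{Shl2026}. Simplicity and $K$-theory for $S(\Gamma)$ and $A_0(P)$ are due to Hartglass and Penneys \cite{HrtPnn2014,Hrt2017}. Reduced free products of nuclear $C^*$-algebras, without amalgamation, have been classified in great generality by Elliott, Li and Niu \cite{EllLiNiu2026}; see also \cite{HrsPhl2026}. Once $S(\Gamma)$ is known to be a free product, our classification overlaps with theirs, but our proof is elementary and does not use their results.

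The paper is organised as follows. In \S 1 we define $S(\Gamma)$ and collect the rules for cutting and pasting edges. In \S 2 we prove - see Theorem \ref{absorb} - the absorption theorem with amalgamation. It is used in \S 3 to show - see Theorem \ref{edges} - that a simple $S(\Gamma)$ depends only on the weighted vertices. In \S 4 we change the vertices as well, and classify the simple algebras and their corners - see Theorem \ref{class} - and the non-simple algebras of finite graphs - see Theorem \ref{nonsimple}. The last two sections treat the GJS $C^*$-algebras - see Theorem \ref{gjscstar} - and the GJS subfactors - see Theorem \ref{tower}. We do not decide whether every finite depth subfactor of the free group factor is a GJS subfactor - see Remark \ref{open}.

\section{The $C^*$-algebra associated to a graph}

In this section we fix conventions and recall what is known about $S(\Gamma)$. Our $C^*$-algebras lie in von Neumann algebras with a faithful, normal trace $\tau$ that is semifinite on their weak closures. Matrices carry the trace $\mathrm{Tr}\otimes\tau$, again written $\tau$, and to adjoin a matrix to an algebra is to adjoin its entries. Distributions and freeness in a corner refer to the normalised trace of that corner. Free products are reduced. An isomorphism \emph{over} $A$ is one that preserves the trace and fixes $A$ pointwise.

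Let $p\in M_m(A)$ and $q\in M_n(A)$ be projections of finite trace, and let $E_A$ be the trace preserving expectation onto $A''$. A \emph{free edge} from $p$ to $q$ over $A$ is an $m\times n$ matrix $c=pcq$, the real and imaginary parts of whose entries form an $A''$-valued semicircular system in the sense of \cite{Shl1999}, with
$$
E_A(cac^*)=\tau(qa)p,\qquad E_A(c^*ac)=\tau(pa)q,\qquad E_A(cac)=0
$$
for matrices $a$ over $A''$ of the appropriate sizes. A \emph{free loop} at $p$ is a matrix $y=y^*=pyp$ of the same kind with $E_A(yay)=\tau(pa)p$. A family of free edges and loops is understood to be jointly semicircular, with zero covariance between distinct members. Such families exist, and the algebra that one of them generates with $A$ is determined over $A$ by the list of end projections. We use the following standard facts; see \cite{Shl1999,NcaSpc2006,GnnJnsShl2011}.

\begin{itemize}
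\item[(E1)] If a family is divided into two parts, the second is a family of free edges and loops over the algebra generated by $A$ and the first. A family whose ends lie in a von Neumann subalgebra $B\subseteq A''$, on which $\tau$ is semifinite, is free from $A$ with amalgamation over $B$.
\item[(E2)] A loop at $p$ is semicircular and free from $pM_m(A)p$. For an edge $c$ from $p$ to $q$, the element $cc^*$ is free from $pM_m(A)p$ and is free Poisson of rate $\lambda=\tau(q)/\tau(p)$. Its law thus consists of a density whose support is an interval and, if $\lambda<1$, an isolated atom of mass $1-\lambda$ at $0$.
\item[(E3)] The following substitutions and their inverses preserve the generated algebra and the property of being a family of free edges and loops, as one sees by computing covariances. An edge may be reversed. An end may be replaced by an equivalent projection. An edge from $p_1+p_2$ to $q$ splits into edges from $p_1$ and from $p_2$ to $q$. A loop at $p_1+p_2$ splits into a loop at each $p_i$ and an edge between them. An edge from $p$ to $p$ splits into two loops at $p$.
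\end{itemize}

Two further remarks will be useful. First, if a subalgebra $C$ of the corner at $p$ is free from $pM_m(A)p$, then by traciality the algebra generated by $A$ and $C$ is determined over $A$ by $(C,\tau)$. In particular, the properties in (E2) characterise a free loop up to a scalar. Second, if $x=x^*$ has an atomless law with distribution function $\Theta$, then $\exp(2\pi i\Theta(x))$ is a Haar unitary in $C^*(1,x)$.

For a projection $z\in A$ of finite trace, let $A[z]$ be obtained from $A$ by adjoining a countably infinite family of free loops at $z$. The next lemma is a cutting and pasting argument of the kind used in \cite{Dyk1994,Rdl1994,PpaShl2003}.

\begin{lemma}\label{swindle}
Consider a countable family of free edges and loops over $A$ that includes infinitely many loops at $z$. If each of its ends is subequivalent to some $z^{\oplus n}$, then the algebra that it generates with $A$ is isomorphic over $A$ to $A[z]$.
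\end{lemma}

\begin{proof}
Divide the loops at $z$ into infinitely many infinite batches, and assign a separate batch to each other member of the family. Consider an edge from $p$ to $q$, where we may assume that $p,q\leq z^{\oplus n}$. By (E3), $2n^2$ loops at $z$ make up an edge from $z^{\oplus n}$ to itself, which splits into an edge from $p$ to $q$ and three others. A batch is thus equivalent to a family containing infinitely many edges from $p$ to $q$, and adding one more does not change the list of ends. The same applies to a loop at $p$, since an edge from $p$ to $p$ is a pair of loops.
\end{proof}

By a graph $\Gamma$ we mean a countable undirected graph, with loops and multiple edges allowed, together with a weight $\omega:V\to(0,\infty)$ on its vertices. The algebra $S(\Gamma)$ is obtained from $c_0(V)$, whose minimal projections $e_v$ have trace $\omega(v)$, by adjoining a free edge or loop $X_\xi$ for each edge or loop $\xi$. We orient $\xi$ as convenient, from $s(\xi)$ to $f(\xi)$; reversal replaces $X_\xi$ by $X_\xi^*$. Rescaling $\omega$ does not change the algebra. For a finite bipartite graph, $\omega$ is the $\mu^2$ of \cite{KdySnd2009}. The trace on $Gr(\Gamma)$ is then the Wick formula for the elements $(\omega(s(\xi))\omega(f(\xi)))^{-1/4}X_\xi$, so $S(\Gamma)$ is the norm closure of $Gr(\Gamma)$ in $M(\Gamma)$.

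Counting each loop once, put
$$
\delta(v)=\frac{1}{\omega(v)}\sum_{s(\xi)=v}\omega(f(\xi)).
$$
Let $V_+$, $V_=$ and $V_-$ be the sets of vertices with $\delta(v)>1$, $\delta(v)=1$ and $\delta(v)<1$ respectively. We write $\Z V$ for the free abelian group on $V$ and extend $\omega$ to it additively. The following is the first main theorem of \cite{Hrt2017}, in our notation.

\begin{theorem}[Hartglass]\label{hart}
Let $\Gamma$ be finite and connected with at least two edges. The ideal $I$ generated by the $X_\xi$ is simple, has a unique tracial state and has stable rank one. It contains $e_v$ exactly when $v\in V_+$. We have $S(\Gamma)=S^\circ\oplus\C^{V_-}$, where $S^\circ=I+\sum_{v\in V_=}\C e_v$ is unital, $I$ is weakly dense in $S^\circ$, and the summand at $v\in V_-$ lies under $e_v$ and has trace $(1-\delta(v))\omega(v)$. Finally $K_1(I)=0$ and $K_0(I)=\Z V_+$ with $[e_v]=v$, and every element of positive weight is the class of a projection. \qed
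\end{theorem}

Call a graph \emph{ample} if it is connected and $V=V_+$. Then $S(\Gamma)$ is the closed union of the ideals $I$ of its finite connected subgraphs. Hence it is simple, has stable rank one and a unique trace up to scaling, and $K_0(S(\Gamma))=\Z V$. A finite connected graph with at least two edges is ample for its Perron-Frobenius weights, since $\delta(v)$ is then the norm of the graph.

\section{Absorption in amalgamated free products}

Throughout this section $B$ is a von Neumann algebra on which $\tau$ is semifinite, $E$ is the trace preserving expectation onto $B$, and $z$ is a non-zero central projection of $B$ with $\tau(z)<\infty$. The $C^*$-algebras $A_1,A_2\supseteq B$ are free with amalgamation over $B$, and $A=C^*(A_1,A_2)$. We let $Y_1,Y_2,\dots$ be an $A''$-valued semicircular system with
$$
E_A(Y_iaY_j)=\delta_{ij}\,zE(a).
$$
Thus the $Y_i=zY_i$ commute with $B$, and $A,Y_1,Y_2,\dots$ are free over $B$. Our aim is the following theorem, whose case $B=\C$ is due to Shlyakhtenko \cite{Shl2026}.

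\begin{theorem}\label{absorb}
Suppose that $A_1$ is generated by $B$ and a countable set. Suppose also that for $i=1,2$ there is a unitary $u_i$ of $zA_iz$ which commutes with $B$ and satisfies $E(u_i^n)=0$ for all $n\geq1$. Then $A$ is isomorphic over $A_2$ to $C^*(A,Y_1,Y_2,\dots)$.
\end{theorem}

By freeness, $u_1$ and $u_2$ generate a free group $F$, and $E$ vanishes on its non-trivial elements. The identity of $F$ is $z$, but in the group algebra we write it as $1$. Let $\tr$ be the canonical trace of $F$. For $h\in\R F$, let $c_h:F\to\R F$ be the cocycle defined by
$$
c_h(gk)=c_h(g)+gc_h(k),\qquad c_h(u_1)=(1-u_1)h,\qquad c_h(u_2)=0.
$$
The first lemma is a form of the key observation of \cite{OAI2026}.

\begin{lemma}\label{word}
For every $\eta>0$ there are $w\in F\setminus\{1\}$ and $h\in\R F$ such that $\|h\|_2<\eta$ and $\|c_h(w)-(1-w)\|_2<\eta$.
\end{lemma}

\begin{proof}
For $1\leq j\leq m$ put $g_j=u_2^{m}u_1u_2^{m^2}u_1\cdots u_1u_2^{m^j}$, and let $w=g_mu_1$. Then $c_h(w)=Th$, where $T=\sum_{j=1}^mg_j(1-u_1)$. With $a=|1-u_1|^2$,
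$$
\tr((TT^*)^r)=\sum\tr(g_{i_1}ag_{j_1}^{-1}\cdots g_{i_r}ag_{j_r}^{-1}).
$$
Let $m>r$. Writing the exponent sums of $u_2$ in base $m$, we see that a term vanishes unless the $i$'s and the $j$'s agree as multisets. Only $O(m^{r-1})$ of the remaining terms involve the index $1$ or two consecutive indices.

In any other term, let $k_1<k_2<\cdots$ be the indices that occur. Put $y_1=g_{k_1}$ and $y_l=u_1^{-1}g_{k_{l-1}}^{-1}g_{k_l}$. Each $y_l$ contains the letter $u_1$ and begins and ends with a positive power of $u_2$, and all these powers are distinct. So no letter $u_1$ cancels in a reduced word in $u_1,y_1,y_2,\dots$. These elements are therefore free, and hence so are $u_1,g_{k_1},g_{k_2},\dots$.

The moments of $TT^*/m$ are thus within $O(1/m)$ of what they would be if $u_1,g_1,\dots,g_m$ were free generators. By the free central limit theorem, the law of $TT^*/m$ converges to that of $cac^*$, with $c$ circular and free from $a$. This law has no atom at $0$. So for any fixed $C>0$, the spectral projection $e$ of $TT^*$ for $[0,C^2]$ has trace tending to $0$ as $m\to\infty$.

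Now $\|e(1-w)\|_2\leq2\,\tr(e)^{1/2}$, while $(1-e)(1-w)=Th$ for some $h\in\ell^2F$ with $\|h\|_2\leq2/C$. Take $C>2/\eta$ and then $m$ large. Since $T$ and $1-w$ have real coefficients, we may replace $h$ by its real part and then truncate it.
\end{proof}

Let $Y=Y_1$. Let $\CA$ be the algebraic free product of $A_1$ and $A_2$ over $B$, and let $\CD$ be the universal $*$-algebra obtained from $\CA$ by adjoining an element $Y=Y^*=zY$ that commutes with $B$. We suppress the evaluation map $\CD\to C^*(A,Y)$ from the notation. A polynomial $Z$ in $F$ and $Y$, together with an element $q\in\C F$, defines a derivation $\partial$ of $\CD$ by
\begin{equation}\label{der}
\partial a=[Z,a]\ \ (a\in A_1),\qquad \partial a=0\ \ (a\in A_2),\qquad\partial Y=q,
\end{equation}
since $Z$ and $q=zq$ commute with $B$. This is a variant of Voiculescu's liberation derivation \cite{Vcl1999}.

For $g\in F$, put $\psi(g)=1$ if the reduced word for $g$ begins with $u_1^{\pm1}$, and $\psi(g)=0$ otherwise. Let $\partial_{g,k}$ be the derivation given by
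$$
Z=gYk^{-1},\qquad q=(\psi(g)-\psi(k))k^{-1}g.
$$

\begin{lemma}\label{div}
$E\circ\partial_{g,k}=0$ for all $g,k\in F$.
\end{lemma}

\begin{proof}
The derivation $\partial=\partial_{g,k}$ is $B$-linear and takes values in the algebraic ideal generated by $z$, where $\tau$ is finite. So it is enough to show that $\tau\circ\partial=0$. Let $Y'=Y_2$, and let $\partial'$ be the derivation that equals $[gY'k^{-1},\,\cdot\,]$ on $A_1$ and kills $A_2$, $Y$ and $Y'$. We first claim that
\begin{equation}\label{linear}
\tau(\partial'(x)Y')+\tau(xq)=0\qquad(x\in\CA).
\end{equation}

On $L^2(A'')$, let $e_B$ be the projection onto $L^2(B)$, and let $\Pi$ be the projection onto the closed span of the reduced words whose last letter lies in $A_1\cap\ker E$. The left action of $A_2$ commutes with $\Pi$, and that of $A_1$ commutes with $\Pi+e_B$. So the derivation $x\mapsto[x,\Pi]$ is $[e_B,\,\cdot\,]$ on $A_1$ and zero on $A_2$. By the Leibniz rule,
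$$
[x,\Pi]=\sum_ix_i'e_Bx_i''\qquad\text{and}\qquad\partial'x=\sum_ix_i'gY'k^{-1}x_i''
$$
with the same $x_i',x_i''\in\CA$. Since $\tau$ is a trace and $F$ commutes with $B$, we have $E(ag)=E(ga)$ for all $a$, and likewise for $k^{-1}$. Therefore
$$
\tau(\partial'(x)Y')=\sum_i\tau\big(E(gx_i')E(x_i''k^{-1})\big)=\langle[x,\Pi]k^{-1},g^{-1}\rangle=(\psi(k)-\psi(g))\,\tau(gxk^{-1}),
$$
where we used $\Pi k^{-1}=\psi(k)k^{-1}$ and $\Pi g^{-1}=\psi(g)g^{-1}$. This proves (\ref{linear}).

The functional $\tau\circ\partial$ vanishes on commutators. It also vanishes on $\CA$, because $\partial(\CA)$ is linear in $Y$. It remains to consider $x=x_1Yx_2Y\cdots x_nY$ with $x_i\in\CA$. Let $W_l$ be the word obtained by deleting the $l$-th $Y$ and reading the rest cyclically from that point. The terms in which $\partial$ falls on a $Y$ contribute $\sum_l\tau(W_lq)$. In every other term a new $Y$ is created, and the Wick formula pairs it with one of the old ones. The pairings in which its partner is the $l$-th are exactly those that survive when these two letters are replaced by $Y'$. Hence
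$$
\tau(\partial x)=\sum_l\big(\tau(\partial'(W_l)Y')+\tau(W_lq)\big).
$$

The Wick formula expresses $E_A(W_l)$ as an element $\overline W_l$ of $\CA$. Each pairing contributes a product of elements of $B$ and of those $x_i$ that no pair encloses. The expectation of $\partial'W_l$ onto $(A\cup\{Y'\})''$ is then $\partial'\overline W_l$, because a term in which a pair encloses $Y'$ has a factor $E(aY'a')=0$. So we may replace $W_l$ by $\overline W_l$ in the last display, and each summand vanishes by (\ref{linear}).
\end{proof}

Derivations of this kind can be exponentiated, as in \cite{Vcl2002}.

\begin{lemma}\label{flow}
Suppose that in (\ref{der}) we have $Z^*=-Z$, $q^*=q$ and $E\circ\partial=0$. Then there is a one-parameter group $(\alpha_t)$ of automorphisms of $C^*(A,Y)$ over $A_2$ such that $\frac{d}{dt}\alpha_t(x)=\alpha_t(\partial x)$ in norm for all $x\in\CD$.
\end{lemma}

\begin{proof}
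Write $Z$ and $q$ as formally skew-adjoint and self-adjoint $*$-polynomials in $u_1,u_2,Y$. In the Banach algebra $B'\cap C^*(A,Y)$, the polynomial system
$$
\dot U_t=Z(U_tu_1U_t^*,u_2,Y(t))\,U_t,\qquad\dot Y(t)=q(U_tu_1U_t^*,u_2),
$$
with $U_0=1$ and $Y(0)=Y$, has a real analytic solution for small $t$. Here $U_t$ is unitary and $Y(t)=Y(t)^*=zY(t)$. Let $\pi_t:\CD\to C^*(A,Y)$ be the $*$-homomorphism that is $\mathrm{Ad}\,U_t$ on $A_1$, is the identity on $A_2$, and sends $Y$ to $Y(t)$. Then $\frac d{dt}\pi_t(x)=\pi_t(\partial x)$.

All derivatives of the analytic function $E(\pi_t(x))$ vanish at $0$, so $E\circ\pi_t=E\circ\pi_0$. Since $E$ is faithful, $\|y\|=\lim_n\|E((y^*y)^n)\|^{1/2n}$ for every $y$. Hence $\pi_t=\alpha_t\circ\pi_0$ for an isometric, $E$-preserving endomorphism $\alpha_t$. The analytic functions $t\mapsto\alpha_s(\pi_t(x))$ and $t\mapsto\pi_{s+t}(x)$ have the same Taylor series at $0$. So $\alpha_s\alpha_t=\alpha_{s+t}$ for small $s$ and $t$, and this local group extends to $\R$.
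\end{proof}

For an automorphism $\alpha$ over $A_2$ of an algebra containing $A$, let $|\alpha|$ be the norm of $(\alpha-\mathrm{id})|_{A_1}$. Then $|\alpha\beta|\leq|\alpha|+|\beta|$, and for each $a\in A$ we have $\alpha(a)\to a$ as $|\alpha|\to0$.

\begin{proposition}\label{step}
For every $\epsilon>0$ there is an automorphism $\alpha$ of $C^*(A,Y)$ over $A_2$ with $|\alpha|<\epsilon$ and $\mathrm{dist}(Y,\alpha(A))\leq4\epsilon$.
\end{proposition}

\begin{proof}
In the corner at $z$, the element $Y$ is standard semicircular and free from $F$. Representing it as $\ell+\ell^*$ with $\ell^*a\ell=\tr(a)$ gives, for $a_i,b_i\in\C F$,
\begin{equation}\label{norm}
\Big\|\sum_ia_iYb_i\Big\|\leq\Big\|\sum_{i,j}\tr(a_i^*a_j)b_i^*b_j\Big\|^{1/2}+\Big\|\sum_{i,j}\tr(b_ib_j^*)a_ia_j^*\Big\|^{1/2}.
\end{equation}
For $w\in F\setminus\{1\}$ and a trigonometric polynomial $R(s,t)=\sum R_{mn}s^mt^{-n}$ on $\T^2$, put $R\#Y=\sum R_{mn}w^mYw^{-n}$. By (\ref{norm}),
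$$
\|R\#Y\|\leq\|R\|':=\sup_t\|R(\cdot,t)\|_2+\sup_s\|R(s,\cdot)\|_2.
$$

We first make some choices that do not involve $w$. Let $\varphi:\T\to[-2,2]$ be a continuous function carrying Haar measure to the semicircle law. For $\rho>0$ put
$$
R_\rho(s,t)=\frac{\varphi(t)-\varphi(s)}{(\varphi(t)-\varphi(s))^2+\rho^2}.
$$
As the semicircle law has bounded density, $\|R_\rho(s,t)(\varphi(t)-\varphi(s))-1\|'=O(\rho^{1/2})$. The Cauchy transform $G$ of this law is continuous on the closed upper half plane, with real part $x/2$ on $[-2,2]$. Hence $2\int R_\rho(s,t)\,dt=-2\,\mathrm{Re}\,G(\varphi(s)+i\rho)$ tends uniformly to $-\varphi(s)$ as $\rho\to0$. Take $\rho$ small and then approximate $\varphi$ and $R_\rho$ uniformly. We obtain real-valued trigonometric polynomials $p$ and $R$ such that $R(t,s)=-R(s,t)$ and
\begin{equation}\label{kernel}
\|R(s,t)(p(t)-p(s))-1\|'<\epsilon,\qquad\sup_s\Big|2\int R(s,t)\,dt+p(s)\Big|<\epsilon.
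\end{equation}

Now take $w$ and $h$ from Lemma \ref{word}, for an $\eta$ to be chosen, and set
$$
\partial=\sum_{g,m,n}h(g)R_{mn}\,\partial_{gw^m,gw^n}.
$$
For $\zeta\in\R F$ let $Z(\zeta)=\sum_g\zeta(g)\,g(R\#Y)g^{-1}$. This is skew-adjoint. Applying (\ref{norm}) for each pair $m,n$ separately gives $\|Z(\zeta)\|\leq C\|\zeta\|_2$, where $C=2\sum|R_{mn}|$ does not depend on $w$. On $A_1$ we have $\partial=[Z(h),\,\cdot\,]$, and it follows that $\partial g=Z(c_h(g))g$ for all $g\in F$. By the cocycle identity, $c_h(w^m)=1-w^m+r_m$ with $\|r_m\|_2\leq|m|\eta$. Thus $\partial w^m=[R\#Y,w^m]+Z(r_m)w^m$, and so
\begin{equation}\label{dp}
\partial p(w)=\big(R(s,t)(p(t)-p(s))\big)\#Y+O(\eta).
\end{equation}
Here and below, the implied constant depends only on $p$ and $R$.

To compute $\partial Y$, note that
$$
c_h(x)(k)=\sum_gh(g)\big(\psi(gk^{-1}x)-\psi(gk^{-1})\big)\qquad(x,k\in F).
$$
Indeed, both sides are cocycles in $x$. They agree on the generators because $\psi(yu_2)=\psi(y)$ and $\psi(yu_1)-\psi(y)=\delta_{y,1}-\delta_{y,u_1^{-1}}$. Put $\beta_m=c_h(w^m)(1)=1-\delta_{m,0}+r_m(1)$. Then
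\begin{equation}\label{dy}
\partial Y=\sum_{m,n}R_{mn}(\beta_m-\beta_n)w^{m-n}=2\int R(w,t)\,dt+O(\eta).
\end{equation}
This element is self-adjoint, because $\overline{R_{mn}}=-R_{nm}$.

By Lemmas \ref{div} and \ref{flow}, $\partial$ generates a flow $(\alpha_t)$, and $|\alpha_{\pi/2}|\leq\pi C\eta$. Choose $\eta$ so small that this is less than $\epsilon$ and that, by (\ref{kernel})--(\ref{dy}), both $\|\partial p(w)-Y\|$ and $\|\partial Y+p(w)\|$ are less than $2\epsilon$. We have
$$
\frac d{dt}\alpha_t\big(p(w)\sin t+Y\cos t\big)=\alpha_t\big((\partial p(w)-Y)\sin t+(\partial Y+p(w))\cos t\big).
$$
Integrating over $[0,\pi/2]$ gives $\|\alpha_{\pi/2}(p(w))-Y\|\leq4\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}]
Let $D=C^*(A,Y_1,Y_2,\dots)$. By freeness over $B$, an automorphism over $A_2$ of the algebra generated by $A$ and some of the $Y_i$ extends to $D$ by fixing the others.

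We claim that any finite subset of $D$ lies arbitrarily close to $\beta(A)$ for automorphisms $\beta$ of $D$ over $A_2$ with $|\beta|$ arbitrarily small. By polynomial approximation it suffices to treat $\{Y_1,\dots,Y_n\}$. We do this by induction, with $\beta$ fixing $Y_i$ for $i>n$. Suppose that $\beta'(a_i)$ is close to $Y_i$ for $i<n$, with $a_i\in A$. Apply Proposition \ref{step} to $Y_n$ to get $\alpha$ and $a_n\in A$ such that $\alpha(a_n)$ is close to $Y_n$, with $|\alpha|$ so small that $\alpha$ hardly moves $a_1,\dots,a_{n-1}$. Then $\beta=\beta'\alpha$ proves the claim.

Let $d_1,d_2,\dots$ generate $D$ together with $A_2$. Using the claim, choose recursively automorphisms $\beta_k$ and elements $a_{j,k}\in A$ for $j\leq k$ such that, with $\gamma_k=\beta_1\cdots\beta_k$,
$$
|\beta_k|<2^{-k},\qquad\|\gamma_k(a_{j,k})-d_j\|<2^{-k},\qquad\|\beta_k(a_{j,l})-a_{j,l}\|<2^{-k}\ \ (j\leq l<k).
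$$
The $\gamma_k$ converge pointwise on $A_1$ and $A_2$, and hence on $A$. The limit is an isometric, $E$-preserving homomorphism $\gamma:A\to D$ that fixes $A_2$. Since $\|\gamma(a_{j,l})-d_j\|\leq2^{1-l}$, its closed range contains every $d_j$.
\end{proof}

\section{The structure of $S(\Gamma)$}

In this section we show that the edges of an ample graph may be forgotten. For a weighted countable set $V$, let $S_\infty(V)$ be the algebra of the graph with infinitely many edges between any two vertices and infinitely many loops at each vertex.

\begin{theorem}\label{edges}
If $\Gamma$ is ample, then $S(\Gamma)$ is isomorphic to $S_\infty(V)$ over $c_0(V)$.
\end{theorem}

\begin{proof}
An ample graph has at least two edges, so some vertex $v$ lies on two distinct edges $\xi_1,\xi_2$. Let their other ends be $v_1,v_2$, numbered so that $\omega(v_1)\geq\omega(v_2)$. Let $z\leq e_v$ be the support of $X_{\xi_2}X_{\xi_2}^*$. By (E2), $z$ lies in $C^*(e_v,X_{\xi_2}X_{\xi_2}^*)$ and has trace $\min(\omega(v),\omega(v_2))$, and $X_{\xi_2}X_{\xi_2}^*$ is atomless in the corner at $z$.

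Put $B=\ell^\infty(V)+\C z$ and $A_1=C^*(B,X_{\xi_1})$, and let $A_2$ be generated by $B$ and all the other edges. By (E1), these algebras are free over $B$. If $\xi_1$ is a loop, then $zX_{\xi_1}z$ is semicircular. If not, $zX_{\xi_1}X_{\xi_1}^*z$ is free Poisson of rate $\omega(v_1)/\tau(z)\geq1$. So both $zA_1z$ and $zA_2z$ contain Haar unitaries. These satisfy the hypotheses of Theorem \ref{absorb}, since $z$ is a minimal projection of the abelian algebra $B$. For the same reason, the $Y_i$ are multiples of free loops at $z$. Restricting the isomorphism of Theorem \ref{absorb} to the closed span of the spaces $e_{v'}Ae_{v''}$, we find that $S(\Gamma)\cong S(\Gamma)[z]$ over $c_0(V)$.

Since $S(\Gamma)$ is simple, $z$ and $e_v$ are full. Let $\CE$ be a family over $S(\Gamma)$ with infinitely many free edges between any two vertex projections and infinitely many loops at each. By Lemma \ref{swindle}, the algebra generated by $S(\Gamma)$, $\CE$ and infinitely many further loops at $z$ is isomorphic over $S(\Gamma)$ both to $S(\Gamma)[z]$ and to $S(\Gamma)[e_v]$. By the same lemma, $S(\Gamma)[e_v]\cong C^*(S(\Gamma),\CE)$, and this last algebra is $S_\infty(V)$.
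\end{proof}

\begin{corollary}\label{product}
Let $\Gamma$ be ample with $2\leq|V|<\infty$ and $\sum_v\omega(v)=1$. Then
$$
S(\Gamma)\cong(\C^V,\omega)*(C[0,1],dt)\qquad\text{over }\C^V.
$$
This applies to every finite connected bipartite graph with at least two edges and Perron-Frobenius weights.
\end{corollary}

\begin{proof}
The free product is obtained from $\C^V$ by adjoining one free loop at $1$. By (E3), it is the algebra of the complete graph on $V$ with one loop at each vertex. For that graph $\delta(v)=1/\omega(v)>1$, so Theorem \ref{edges} applies to both graphs.
\end{proof}

By \cite{Dyk1993} the weak closure of this free product is $LF(2-\sum_v\omega(v)^2)$, so we recover the theorem of \cite{KdySnd2009} on $M(\Gamma)$.

\section{Classification of the algebras $S(\Gamma)$}

The vertices form a basis of $K_0$ on which $\omega$ is strictly positive; call such a basis \emph{positive}. The purpose of this section is to show that every change of positive basis is induced by a stable isomorphism, and to deduce a classification.

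For $t>0$, consider the graph with two vertices $*$ and $o$ of weights $1$ and $t$, with infinitely many edges between them and infinitely many loops at $*$. Let $G(t)$ be the corner of its algebra at $e_*$. This corner is full, so its $K_0$ has basis $[1],[e_o]$.

Let $V$ be a weighted set with at least two elements, among them a vertex $*$ of weight $1$. Gluing such graphs at $*$ gives an ample graph on $V$. The pieces are free over $\ell^\infty(V)$, and the expectation is scalar on the corner at $e_*$. So Theorem \ref{edges} gives
\begin{equation}\label{star}
e_*S_\infty(V)e_*\cong\mathop{\ast}_{v\neq*}G(\omega(v)),
\end{equation}
where $[e_v]$ corresponds to the class $[e_o]$ in the $v$-th factor.

\begin{lemma}\label{reflect}
Let $A$ be a unital $C^*$-algebra with a faithful tracial state, and let $r\in M_n(A)$ be a projection with $\tau(r)>t$. Then there is an isomorphism
$$
A*G(t)\to A*G(\tau(r)-t)
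$$
over $A$ that takes $[e_o]$ to $[r]-[e_o]$.
\end{lemma}

\begin{proof}
Let $D$ be obtained from $A\oplus\C e_o$ by adjoining infinitely many free edges from $1_A$ to $e_o$ and infinitely many loops at $1_A$. By (E1), $A*G(t)=1_AD1_A$. Combine $n$ of the edges into an edge from $1_A^{\oplus n}$ to $e_o$, and split off from it an edge $c$ from $r$ to $e_o$. Put $A'=C^*(A,e_o,c)$. By (E2), the polar part of $c$ is a matrix over $A'$, and it makes $e_o$ equivalent to the support $p\leq r$ of $cc^*$. Lemma \ref{swindle} now gives $D\cong A'[1_A]$ over $A'$. Hence $A*G(t)\cong C^*(A,cc^*)[1_A]$.

The algebra $C^*(r,cc^*)$ is free from $rM_n(A)r$. It is generated by $r$, $p$ and a function $y$ of $cc^*$ that is semicircular in the corner at $p$. Put $A_p=C^*(A,p)$. If we adjoin to $A_p$ a free loop at $r$ and cut it down by $p$, we obtain another pair $(p,y)$ with the same distribution, again free from $rM_n(A)r$. So $C^*(A,cc^*)$ is $A_p$ with one free loop at $p$ adjoined. By Lemma \ref{swindle} once more,
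$$
A*G(t)\cong A_p[1_A]\quad\text{over }A,\qquad[e_o]\mapsto[p].
$$

The algebra $A_p$ is determined over $A$ by the fact that $p\leq r$ is a projection of trace $t$ that is free from $rM_n(A)r$. But $r-p$ is such a projection of trace $\tau(r)-t$, and $A_{r-p}=A_p$.
\end{proof}

\begin{proposition}\label{stable}
Every isomorphism $\Z V\to\Z V'$ that preserves weights is induced by an isomorphism $S_\infty(V)\otimes\CK\to S_\infty(V')\otimes\CK$.
\end{proposition}

\begin{proof}
Regard $V$ and $V'$ as positive bases of a single group $H$. We may assume that its rank is at least two.

Suppose first that they share an element $b_0$, and scale so that $\omega(b_0)=1$. Whenever $(b_0,\mathbf b)$ is a positive basis of a subgroup $H_{\mathbf b}\subseteq H$, put $G(\mathbf b)=\ast_{b\in\mathbf b}G(\omega(b))$ and identify its $K_0$ with $H_{\mathbf b}$. Call an isomorphism between two such algebras \emph{exact} if it induces the identity on $K_0$. Write $V=(b_0,\mathbf b)$ and $V'=(b_0,\mathbf b')$. By (\ref{star}) and Brown's theorem on full corners \cite{Brw1977}, it suffices to find an exact isomorphism $G(\mathbf b)\to G(\mathbf b')$.

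Lemma \ref{reflect} gives an exact isomorphism that fixes the other free factors and replaces $b\in\mathbf b$ by $\rho-b$. Here $\rho$ is any non-negative integral combination of the other basis elements with $\omega(\rho)>\omega(b)$. Two such reflections, with $\rho$ large, replace $b$ by $b+\sigma$ for any $\sigma$ in the span of the others such that $\omega(b+\sigma)>0$. With a third we obtain $-b+\sigma$. So we may replace one member of $\mathbf b$ by any element that yields a positive basis again.

This has the following consequence. \emph{If $(b_0,\mathbf a,\mathbf c)$ and $(b_0,\mathbf a,\mathbf c')$ are finite positive bases of one group, there is an exact isomorphism $G(\mathbf a,\mathbf c)\to G(\mathbf a,\mathbf c')$ over $G(\mathbf a)$.} Indeed, modulo the span of $b_0$ and $\mathbf a$, the bases $\mathbf c$ and $\mathbf c'$ are joined by elementary operations that change one element at a time. These lift to positive bases on adding multiples of $b_0$, and the final lifts can be corrected one at a time. This settles the case of finite rank.

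In infinite rank, choose finite initial segments $\mathbf x_1,\mathbf x_2,\dots$, alternately of $\mathbf b$ and $\mathbf b'$, such that the groups $H_{\mathbf x_i}$ increase to $H$. Each is a summand of $H$, so a positive basis of one extends to a positive basis of the next. We construct embeddings $\iota_i:G(\mathbf x_i)\to G(\mathbf x_{i+1})$, each the restriction of an exact isomorphism $G(\mathbf x_i,\mathbf c_i)\to G(\mathbf x_{i+1})$. The finite case provides $\iota_1$. Given $\iota_i$, complete $(b_0,\mathbf x_{i+1})$ by $\mathbf c_{i+1}$ to a positive basis of $H_{\mathbf x_{i+2}}$, and compose
$$
G(\mathbf x_{i+1},\mathbf c_{i+1})\to G(\mathbf x_i,\mathbf c_i,\mathbf c_{i+1})\to G(\mathbf x_{i+2}).
$$
The first map undoes the extension of $\iota_i$, and the second is an exact isomorphism over $G(\mathbf x_i)$. Let $\iota_{i+1}$ be the restriction to $G(\mathbf x_{i+1})$. Then $\iota_{i+1}\iota_i$ is the inclusion. So the $\iota_i$ define mutually inverse exact isomorphisms between $G(\mathbf b)$ and $G(\mathbf b')$.

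It remains to join any two positive bases by a finite chain of positive bases in which neighbours share an element. Choose distinct $b\in V$ and $b'\in V'$. They lie in a summand $H_2$ of rank two. Consider the Farey graph, whose vertices are the primitive elements of $H_2$ up to sign and whose edges are the bases of $H_2$. It is connected. It stays connected when one vertex $k$ is removed, since the neighbours of $k$ form a path $c+\Z k$. At most one vertex has weight zero. So $b$ and $b'$ are joined by a path whose edges are positive bases of $H_2$. Each of these extends to a positive basis of $H$, which gives the chain.
\end{proof}

\begin{theorem}\label{class}
Let $\Gamma$ and $\Gamma'$ be ample graphs, finite or infinite, and let $p\in S(\Gamma)\otimes\CK$ and $p'\in S(\Gamma')\otimes\CK$ be non-zero projections. The corners at $p$ and $p'$ are isomorphic if and only if there is an isomorphism $\phi:\Z V\to\Z V'$ with
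$$
\phi[p]=[p'],\qquad\frac{\omega'\circ\phi}{\tau(p')}=\frac{\omega}{\tau(p)}.
$$
Every such $\phi$ is induced by an isomorphism of the corners.
\end{theorem}

\begin{proof}
Necessity follows from the uniqueness of the trace. Given $\phi$, rescale the weights so that $\phi$ preserves them. By Theorem \ref{edges} and Proposition \ref{stable}, it is induced by an isomorphism $\Phi$ of the stabilisations. Stable rank one implies cancellation of projections, so $\Phi(p)$ is equivalent to $p'$.
\end{proof}

For finite graphs we can drop the assumption on the weights. Let $\Gamma$ be finite and connected with at least two edges. No edge has both ends outside $V_+$, for its ends would then have equal weights and lie on no other edge. So we may define
$$
\mathbf u=\sum_{v\in V_+}v+\sum_{v\notin V_+}\ \sum_{s(\xi)=v}f(\xi)\ \in\ \Z V_+.
$$
By Theorem \ref{hart}, $\omega(\mathbf u)$ is the trace of the unit of $S^\circ$.

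\begin{theorem}\label{nonsimple}
Let $\Gamma$ and $\Gamma'$ be finite connected graphs with at least two edges, with arbitrary weights scaled so that $\omega(\mathbf u)=\omega'(\mathbf u')=1$. Then $S(\Gamma)\cong S(\Gamma')$ as $C^*$-algebras if and only if
\begin{enumerate}
\item $|V_-|=|V_-'|$ and $|V_=|=|V_='|$, and
\item there is a weight preserving isomorphism $\Z V_+\to\Z V'_+$ which, if $V_=$ is empty, takes $\mathbf u$ to $\mathbf u'$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $v\notin V_+$, the row $c_v=(X_\xi)_{s(\xi)=v}$ is a free edge from $e_v$ to $r_v=\bigoplus_{s(\xi)=v}e_{f(\xi)}$ over the rest of the graph. If $v\in V_-$, its polar part makes $r_v$ equivalent to the part of $e_v$ in $S^\circ$. So $[1_I]=\mathbf u$ when $V_=$ is empty. Necessity now follows from Theorem \ref{hart}: there are $|V_-|$ one-dimensional summands and $|V_-|+|V_=|$ characters, the common kernel of the characters is $I$, and $\tau$ is the unique tracial state of $I$.

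For sufficiency, let $e=\sum_{v\in V_+}e_v$ and $D=eS(\Gamma)e$. This is a full corner of $I$, generated by the vertices and edges within $V_+$ and the matrices $c_v^*c_v$. Each $c_v^*c_v$ is free Poisson of rate $1/\delta(v)\geq1$. A homeomorphism of its spectrum turns it into a free loop at $r_v$, which splits into loops and edges among the neighbours of $v$. So $D$ is the algebra of a connected graph on $V_+$. That graph is ample, because $D$ is simple and infinite-dimensional. Hence $D\cong S_\infty(V_+)$. If $V_=$ is empty, Theorem \ref{class} finishes the proof.

Suppose that $V_==\{v_1,\dots,v_k\}$ with $k\geq1$. Put $p_i=e_{v_i}$ for $i\geq2$ and $p_1=1_{S^\circ}-\sum_{i\geq2}p_i$, and consider the Hilbert $D$-modules $\CE_i=p_iS^\circ e$. Since $I$ is essential in $S^\circ$,
\begin{equation}\label{modules}
S^\circ\cong\CK(\CE_1\oplus\cdots\oplus\CE_k)+\sum_i\C1_{\CE_i}.
\end{equation}
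No $\CE_i$ is finitely generated, as $p_i\notin I$. The dimension of $\CE_i$ with respect to $\tau$ is $t_i=\tau(p_i)$. These numbers lie in $\Lambda=\omega(\Z V_+)$ and add up to $1$.

The algebra $D$ is the free product of $\C^{V_+}$ with infinitely many copies of $C[0,1]$, so it has strict comparison with respect to its trace \cite{Rbr2023}. Consequently two positive elements of $D\otimes\CK$ with the same dimension are Cuntz equivalent, provided that $0$ is not isolated in either spectrum. In stable rank one, Cuntz equivalence is isomorphism of the associated Hilbert modules \cite{CwrEllIvn2008}. So for each $t>0$ there is at most one countably generated module $\CE(t)$ of dimension $t$ that is not finitely generated. Functional calculus on a semicircular element shows that there is one.

Let $s\in\Lambda$ with $0<s<t_i$. By Theorem \ref{hart} there is a finitely generated projective module $\mathcal P$ of dimension $s$. Then $\CE(t_i)\cong\CE(t_i-s)\oplus\mathcal P$ and $\mathcal P\oplus\CE(t_j)\cong\CE(t_j+s)$. Since $1_{\mathcal P}$ is compact, moving $\mathcal P$ from the $i$-th summand to the $j$-th does not change (\ref{modules}). Such transfers join any two positive $k$-tuples in $\Lambda$ with sum $1$. Therefore $S^\circ$ depends only on $k$ and on $D\otimes\CK$ with its trace, and Proposition \ref{stable} applies.
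\end{proof}

\section{Application to the GJS $C^*$-algebras}

Let $P$ be a subfactor planar algebra of modulus $\delta>1$ and of any depth. Let $\Gamma$ be its principal graph, weighted by the dimensions $d_v$ of the vertices, so that $d_*=1$. Then $\delta(v)=\delta$ for all $v$, and $\Gamma$ is ample. The norm closure $A_0(P)$ of $Gr_0(P)$ is isomorphic to $e_*S(\Gamma)e_*$; see \cite[\S 6]{KdySnd2009} for finite depth and \cite{HrtPnn2014} in general.

\begin{theorem}\label{gjscstar}
We have $A_0(P)\cong\ast_{v\neq*}G(d_v)$. Two algebras $A_0(P)$ and $A_0(P')$ are isomorphic if and only if there is an isomorphism $\Z V\to\Z V'$ that preserves dimensions and takes $*$ to $*$. In particular:
\begin{enumerate}
\item In finite depth, a complete invariant consists of the number $|V|$ and the subgroup $\Lambda=\sum_v\Z d_v$ of $\R$.
\item The Temperley-Lieb planar algebras of moduli $\delta,\delta'\geq2$ give isomorphic algebras if and only if $\Z[\delta]=\Z[\delta']$.
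\end{enumerate}
\end{theorem}

\begin{proof}
The first two assertions follow from Theorem \ref{edges}, equation (\ref{star}) and Theorem \ref{class}.

(1) Each $d_v$ is the norm of an integer matrix, and hence an algebraic integer. So $\Lambda\cap\mathbb Q=\Z$, and $1$ belongs to a basis of $\Lambda$. The surjection $\Z V\to\Lambda$ therefore has a section taking $1$ to $*$. This identifies $\Z V$ with $\Lambda\oplus\Z^{|V|-\mathrm{rk}\,\Lambda}$, the vertex $*$ with $(1,0)$, and the dimension with the first projection.

(2) The dimension of the $n$-th vertex is a monic integer polynomial of degree $n$ in $\delta$. So the invariant is the group $\Z[x]$, with the element $1$ and evaluation at $\delta$. Necessity is then clear, and so is sufficiency when $\delta$, and hence $\delta'$, is transcendental.

In the algebraic case we go back and forth between summands of finite rank, starting with $\Z1$. Let $H_0\to H_0'$ be a dimension preserving isomorphism of such summands, and let $H_0\oplus\Z b$ be a summand too. Choose $b''\in\Z[x]$ with $b''(\delta')=b(\delta)$. Let $g$ be the primitive minimal polynomial of $\delta'$, and let $n$ exceed the degrees of $b''$ and of all elements of $H_0'$. Then $b'=b''+x^ng$ is primitive modulo $H_0'$, and $b\mapsto b'$ extends the isomorphism. The other direction is symmetric.
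\end{proof}

\section{Application to the GJS subfactors}

In this section we apply Theorem \ref{absorb} over a base of type $II_1$, in order to treat all levels of the GJS tower at once. Let $P$ be as in \S 5. Choose an extremal subfactor $N_0\subseteq N_{-1}$ with separable preduals and planar algebra $P$, and a tunnel $N_{-1}\supseteq N_0\supseteq N_1\supseteq\cdots$. From now on $E$ denotes the expectation onto $N_1$. For a tracial von Neumann algebra $Q$ with separable predual, put
$$
\CN(Q)=N_0*_{N_1}(N_1\vt Q),\qquad M_k(Q)=N_k'\cap\CN(Q)\quad(k\geq0).
$$
This way of producing towers goes back to Popa \cite{Ppa1995,Ppa2002}; compare \cite{PpaShl2003}. An isomorphism $\CN(Q)\to\CN(Q')$ over $N_0$ restricts to an isomorphism of towers. By \cite{NcaShlSpc2002}, the $N_0$-valued free cumulants of elements $x_i\in Q$ are given in terms of their scalar cumulants by
\begin{equation}\label{cumulants}
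\kappa_r^{N_0}(x_1a_1,\dots,x_{r-1}a_{r-1},x_r)=\kappa_r(x_1,\dots,x_r)E(a_1)\cdots E(a_{r-1})\qquad(a_i\in N_0).
\end{equation}

Let $x$ be the free Poisson element with cumulants $\kappa_r=\delta^{r/2-1}$, and let $Q_\delta=W^*(x)$. Its rate is $1/\delta$, so its support $q$ has trace $1/\delta$ and $qQ_\delta$ is diffuse. The next proposition translates the definition in \cite{GnnJnsShl2010} into this setting.

\begin{proposition}\label{model}
The tower $(M_k(Q_\delta))_{k\geq0}$ is the GJS tower of $P$, and $(qM_{k+1}(Q_\delta)q)_{k\geq0}$ is the GJS tower of the dual planar algebra.
\end{proposition}

\begin{proof}
Let $H$ be the $N_0$-$N_0$ bimodule $N_{-1}$, and let $\mathcal T=\bigoplus_{n\geq0}H^{\otimes n}$ be its tensor $*$-algebra over $N_0$. In Jones' description of $P$ \cite{Jns1999}, $H^{\otimes n}$ is drawn as $2n$ strings, and each Temperley-Lieb pairing of them is a bimodule map to $N_0$. Let $\Sigma:\mathcal T\to N_0$ be the sum of these maps.

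An $N_k$-central vector of $H^{\otimes n}$ is an $N_k$-$N_0$ bimodule map $N_0\to N_0\otimes H^{\otimes n}$, that is, a box with $k$ strings on either side and $2n$ on top. Tensoring two vectors joins their side strings, and passing from $N_k$ to $N_{k+1}$ adds a string underneath. So the $N_k$-central part of $(\mathcal T,\tau\circ\Sigma)$ is $Gr_k(P)$, with its trace and its inclusion in $Gr_{k+1}(P)$.

Identify $H$ with $N_0\otimes_{N_1}N_0$, so that the two kinds of caps are $\delta^{-1/2}$ times the multiplication $N_0\otimes_{N_1}N_0\to N_0$, and $\delta^{1/2}E:N_0\to N_1$. Define a $*$-homomorphism $\theta:\mathcal T\to\CN(Q_\delta)$ by
$$
\theta(a_0\otimes\cdots\otimes a_n)=a_0xa_1\cdots xa_n.
$$
Under the usual bijection between non-crossing partitions of $n$ points and pairings of $2n$ points, a block of size $r$ becomes one cap of the first kind enclosing $r-1$ of the second. It contributes $\delta^{r/2-1}E(\cdot)\cdots E(\cdot)$, which is the cumulant (\ref{cumulants}). Hence $E_{N_0}\circ\theta=\Sigma$.

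In particular, on the part of degree at most $n$, $\theta$ extends to a bounded map from a Hilbert bimodule of finite index into $L^2\CN(Q_\delta)$. Such a map has closed range and splits, so every $N_k$-central vector in its range is the image of an element of $Gr_k(P)$. These ranges are increasing bimodules with dense union. Therefore $\theta(Gr_k(P))$ is dense in $M_k(Q_\delta)$, which proves the first assertion.

For the second, map the tensor algebra of $N_0$ over $N_1$ onto a dense subalgebra of $q\CN(Q_\delta)q$ by sending $b\in N_1$ in degree zero to $bq$, and
$$
a_1\otimes\cdots\otimes a_n\mapsto x^{1/2}a_1xa_2\cdots xa_nx^{1/2}.
$$
The normalised trace of this image is $\delta\,\tau(xa_1\cdots xa_n)$, which we have just written as a sum over pairings. Moving the first string of a pairing to the last position turns its cap from the first kind into the second, and this absorbs the factor $\delta$. So the map preserves the Temperley-Lieb trace of $N_1\subseteq N_0$, and we conclude as before.
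\end{proof}

The factor $N_0$ need not contain a Haar unitary commuting with $N_1$. The next lemma supplies a substitute. Let $(\lambda_i)$ be a finite Pimsner-Popa basis of $N_0\ominus N_1$ over $N_1$ \cite{PmsPpa1986}. Thus $E(\lambda_i)=0$, $\sum\lambda_iE(\lambda_i^*a)=a-E(a)$ for $a\in N_0$, and $\sum\lambda_i\lambda_i^*=\delta^2-1$.

\begin{lemma}\label{binomial}
Let $z\in Q$ be a projection of trace $t$, and put $y=\sum_i\lambda_iz\lambda_i^*$. Then $y$ commutes with $N_1$ and is free from $z$, and its free cumulants are $\delta^2-1$ times those of $z$. If $0<t\leq1/2$, then $zyz$ is atomless in the corner at $z$.
\end{lemma}

\begin{proof}
For $b\in N_1$ we have $by=\sum_{i,j}\lambda_jE(\lambda_j^*b\lambda_i)z\lambda_i^*=yb$. By (\ref{cumulants}),
$$
\kappa_r^{N_0}(y,\dots,y)=\kappa_r(z)\sum\lambda_{i_1}E(\lambda_{i_1}^*\lambda_{i_2})\cdots E(\lambda_{i_{r-1}}^*\lambda_{i_r})\lambda_{i_r}^*=(\delta^2-1)\kappa_r(z).
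$$
A mixed cumulant of $y$ and $z$ has a factor $E(\lambda_i)$ or $E(\lambda_i^*)$, and so vanishes. As all these cumulants are scalars, they are the scalar cumulants. This proves the first assertion.

Let $\nu$ be the law of $z$. By the free compression formula \cite[Lecture 14]{NcaSpc2006}, $t^{-1}zyz$ has law $\nu^{\boxplus s}$ with $s=(\delta^2-1)/t$. This law has an atom only if $\nu$ has an atom of mass greater than $1-1/s$ \cite{BlnBrc2004}. But $\delta^2\geq2$, so $1-1/s\geq1-t\geq t$.
\end{proof}

\begin{proposition}\label{qabsorb}
If $Q$ is diffuse or $Q=Q_\delta$, then $\CN(Q)\cong\CN(Q*LF(\infty))$ over $N_0$.
\end{proposition}

\begin{proof}
We first check that $M_1(Q)$ is a factor. For $Q_\delta$ this follows from Proposition \ref{model} and \cite{GnnJnsShl2010}. Let $Q$ be diffuse, and let $p$ be a central projection of $M_1(Q)$. The orthogonal complement of $L^2(N_1\vt Q)$ is a multiple of the coarse $Q$-$Q$ bimodule, so it has no $Q$-central vectors. Hence $p\in N_1'\cap(N_1\vt Q)=Q$. By Lemma \ref{binomial}, $p$ commutes with, and is free from, an element whose variance is $\delta^2-1$ times its own. This forces $p$ to be a scalar.

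Choose a projection $z\in Q$ of trace $1/n$, with $n\geq2$, such that $zQz$ contains a Haar unitary $u_1$. Let $Q_0$ be a separable, weakly dense $C^*$-subalgebra of $Q$ that contains $u_1$. Put
$$
B=N_1\otimes(\C z\oplus\C(1-z)),\qquad A_1=C^*(N_1,Q_0),\qquad A_2=W^*(N_0,z).
$$
Since $N_1\subseteq B\subseteq N_1\vt Q$, the algebras $A_1$ and $A_2$ are free over $B$. Lemma \ref{binomial} gives a Haar unitary $u_2\in zA_2z$ that commutes with $N_1$. Both $u_i$ commute with $B$. So for $m\geq1$ the element $E_B(u_i^m)$ is central in the factor $zB$ and has trace zero, and therefore vanishes. By Theorem \ref{absorb}, after taking weak closures,
$$
\CN(Q)\cong W^*(\CN(Q),Y_1,Y_2,\dots)\quad\text{over }N_0,
$$
where the $Y_i$ have covariance $a\mapsto zE_B(a)=n\,zE(za)$.

On the other hand, $\CN(Q*LF(\infty))$ is generated by $\CN(Q)$ and a sequence of semicircular elements $S_i$ with covariance $E$. Extend $z=e_{11}$ to a unital system of $n\times n$ matrix units in the factor $M_1(Q)$. These commute with $N_1$, so
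$$
E_{\CN(Q)}\big((e_{1j}S_ie_{k1})\,a\,(e_{1k'}S_ie_{j'1})\big)=e_{1j}E(e_{k1}ae_{1k'})e_{j'1}=\delta_{jj'}\delta_{kk'}\,zE(za).
$$
After rescaling, the diagonal entries $e_{1j}S_ie_{j1}$ and the real and imaginary parts of the entries with $j<k$ thus form a sequence with the same covariance as the $Y_i$. Together with $\CN(Q)$ they generate the same algebra as the $S_i$.
\end{proof}

We need a little more notation. For a tracial von Neumann algebra $D$ and a separable Hilbert $D$-$D$ bimodule $H$, let $\Psi(D,H)\supseteq D$ be the von Neumann algebra of the $D$-valued semicircular system attached to $(H\oplus\overline H)^{\oplus\infty}$, with the involution that exchanges $H$ and $\overline H$; see \cite{Shl1999,KrgVas2019}. It depends only on $H^{\oplus\infty}$. If $H$ has an involution of its own, then $H\oplus H\cong H\oplus\overline H$ as bimodules with involution. Comparing covariances gives the following identifications.
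\begin{itemize}
\item[(a)] $\Psi(D,L^2D\otimes_CL^2D)=D*_C(C\vt LF(\infty))$ for $C\subseteq D$.
\item[(b)] $\Psi(D,H\oplus K)=\Psi(D_1,L^2D_1\otimes_DK\otimes_DL^2D_1)$, where $D_1=\Psi(D,H)$.
\item[(c)] $p\Psi(D,H)p=\Psi(pDp,pHp)$ for a non-zero projection $p$ in a factor $D$.
\end{itemize}

\begin{theorem}\label{tower}
Let $M_0\subseteq M_1\subseteq\cdots$ be the GJS tower of a subfactor planar algebra of modulus $\delta>1$ and of any depth.
\begin{enumerate}
\item It is isomorphic to the tower $(M_k(Q))_{k\geq0}$ whenever $Q$ is a diffuse hyperfinite algebra or an interpolated free group factor.
\item It is isomorphic to $(pM_kp)_{k\geq0}$ for every non-zero projection $p\in M_0$. In particular, the inclusion $M_0\subseteq M_1$ has fundamental group $\R_+$.
\item For all $0\leq j<k$, the inclusion $M_j\subseteq M_k$ is isomorphic to the GJS subfactor of its own planar algebra.
\end{enumerate}
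\end{theorem}

\begin{proof}
Write $L=LF(\infty)$ and $\CN=\CN(L)$.

(1) For the algebras $Q$ in question, and for $Q_\delta$, we have $Q*L\cong L$ by \cite{Dyk1993,Dyk1994}. By Proposition \ref{qabsorb}, all the $\CN(Q)$ are isomorphic to $\CN$ over $N_0$, and Proposition \ref{model} gives the result. We identify $M_k$ with $N_k'\cap\CN$ from now on.

(2) Let $H_k=L^2N_0\otimes_{N_k}L^2N_0$. By \cite{PmsPpa1988}, this is the $L^2$-space of the $k$-th factor above $N_0$ in the Jones tower, so that $H_0\subseteq H_1\subseteq\cdots$. By (a) and (b), over $N_0$,
$$
\CN=\Psi(N_0,H_1)\cong\Psi(N_0,H_0\oplus H_1)=\Psi\big(N_0\vt L,\ H_1\otimes(L^2L\otimes L^2L)\big).
$$
Let $p$ be a non-zero projection in this copy of $L$, which lies in $M_0$. By (c),
$$
p\CN p\cong\Psi\big(N_0\vt pLp,\ H_1\otimes(pL^2L\otimes L^2L\,p)\big).
$$
Now $pLp\cong L$ by \cite{Rdl1992}, and an infinite multiple of $pL^2L\otimes L^2L\,p$ is an infinite multiple of the coarse bimodule of $pLp$. So there is an isomorphism $\CN\to p\CN p$ that takes each $a\in N_0$ to $ap$. It carries $M_k$ onto $pM_kp$ for all $k$. Every projection of the factor $M_0$ is unitarily conjugate to one in $L$, so (2) follows.

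(3) By Proposition \ref{model}, the shifted tower $(M_{k+1})_{k\geq0}$ is an amplification of the GJS tower of the dual planar algebra. By (2), it is isomorphic to that tower. Repeating this, we may assume that $j=0$.

Since $N_{2k}\subseteq N_k\subseteq N_0$ is a basic construction, $L^2N_k$ is an $N_0$-$N_{2k}$ equivalence bimodule, and
$$
H_k\otimes_{N_0}L^2\CN\cong L^2N_k\otimes_{N_{2k}}L^2\CN
$$
as $N_0$-$\CN$ bimodules. The endomorphism algebra of this bimodule is therefore $N_{2k}'\cap\CN=M_{2k}$, which is a factor. The bimodule contains $H_0\otimes_{N_0}L^2\CN$, so the two have isomorphic infinite multiples. The same then holds after tensoring on the left with $L^2\CN$. By (b), over $N_0$,
$$
\Psi(N_0,H_k)\cong\Psi(N_0,H_1\oplus H_k)\cong\Psi(N_0,H_1\oplus H_0)\cong\CN.
$$
By (a), the left side is the algebra $\CN(L)$ formed from the tunnel $N_0\supseteq N_k\supseteq N_{2k}\supseteq\cdots$. Applying (1) to that tunnel shows that $N_0'\cap\CN\subseteq N_k'\cap\CN$ is a GJS subfactor. By \cite{GnnJnsShl2010}, it is then the GJS subfactor of its own planar algebra.
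\end{proof}

\begin{remark}\label{open}
By (3), the inclusion $M_0\subseteq M_1$ is isomorphic to $M_2\subseteq M_3$, and it is isomorphic to $M_1\subseteq M_2$ exactly when $P$ is self-dual. It is natural to ask whether every finite depth subfactor of the free group factor is isomorphic to the GJS subfactor of its planar algebra, in analogy with the classification of finite depth subfactors of the hyperfinite factor. We have not proved or disproved this. A positive answer would show in particular that every such subfactor is itself a free group factor, whereas Theorem \ref{absorb} needs a free product decomposition to start from.
\end{remark}

\end{document}
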